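\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ran}{\mathop{\mathrm{Ran}}\nolimits}
\newcommand{\Ker}{\mathop{\mathrm{Ker}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A short proof of the Fermi golden rule
for a double line singular interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a Schr\"odinger operator in the plane with a
delta interaction on two parallel lines. Kondej and
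Krej\v{c}i\v{r}\'{\i}k showed that, when the mirror symmetry is weakly
broken, an embedded eigenvalue becomes a pole of the continued
resolvent which obeys the Fermi golden rule. We give a short proof of
their theorem under the same hypotheses. After the eigenvalue is moved
away by adding its eigenprojection, one application of the Fredholm
alternative at a single energy reduces the problem to a scalar
equation. The method also applies to multiple eigenvalues.
\end{abstract}

\section{Introduction}

This note is concerned with \emph{leaky quantum wires}, in which a
particle is attracted to a curve but may tunnel into the surrounding
space. If the curve is $\Sigma\subset\R^2$ and the coupling strength is
$V:\Sigma\to\R$, the formal Hamiltonian is
$$
  -\Delta+V\,\delta(\cdot-\Sigma)\,.
$$
We refer to \cite{AGHH,BEKS} for the general theory. A symmetry of such
a system can protect eigenvalues lying in the continuous spectrum, and
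one expects them to become \emph{resonances} when the symmetry is
lost. Models of this kind are analysed in \cite{EK,KK,KL}.

We revisit the model of Kondej and Krej\v{c}i\v{r}\'{\i}k~\cite{KK}.
Given $a,\alpha>0$ and $\epsilon\in\R$, let
$\Sigma:=\Sigma_+\cup\Sigma_-$ with $\Sigma_\pm:=\R\times\{\pm a\}$,
and let
$$
  V:=
  \begin{cases}
    -\alpha+V_0+\epsilon V_p & \mbox{on}\quad\Sigma_+\,,\\
    -\alpha+V_0 & \mbox{on}\quad\Sigma_-\,.
  \end{cases}
$$
As in \cite[Sec.~6]{KK}, $V_0$ and $V_p$ are real functions of~$x_1$,
and we assume throughout that
\begin{equation}\label{decay}
  \e^{C|\cdot|}\,V_0,\ \e^{C|\cdot|}\,V_p\in L^\infty(\R)
  \qquad\mbox{for some}\quad C>0\,.
\end{equation}
The Hamiltonian is denoted by~$H_\epsilon$, and $\xi_0<\mu_0$ are its
two lowest transverse thresholds. The mirror symmetric operator~$H_0$
can have eigenvalues~$\nu$ in $(\xi_0,\mu_0)$, see
\cite[Sec.~4.2]{KK}. The culminating result of that paper,
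\cite[Thm.~6.5]{KK}, states that the continued resolvent
of~$H_\epsilon$ then has a pole near~$\nu$, and locates it up to an
error $\OO(\epsilon^3)$. This is the theorem we prove here.

The only earlier proof known to us is the original one. It builds the
resolvent of~$H_0$ from two Krein-like formulae, an eigenfunction
expansion and estimates of the Macdonald function. It continues this
resolvent by the analytic Fredholm theorem, proves a limiting
absorption principle, excludes singular continuous spectrum and applies
the edge-of-the-wedge theorem. The pole at~$\nu$ is then split off, and
a second perturbation argument brings in~$\epsilon V_p$. The abstract
theory of Howland~\cite{H74} addresses this last stage, but takes the
continuation for~$H_0$ as a hypothesis.

We avoid these steps by working with $H_\epsilon+P$, where~$P$ is the
eigenprojection of~$H_0$ at~$\nu$. This operator has no pole to split
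off, so that~$V_0$ and~$\epsilon V_p$ can be treated together. Adding~$P$
is a known device in the study of embedded eigenvalues \cite{AHS,AHM};
Remark~\ref{rem-credit} specifies what we borrow.

The argument has the following parts.
\medskip\\
$\bullet$ \emph{Factorization.} In Section~\ref{sec-ham} we write
$H_\epsilon+P=K+T^*U_\epsilon T$, where~$K$ is translation invariant,
$T$~is compact and~$U_\epsilon$ is bounded.
\medskip\\
$\bullet$ \emph{Continuation.} In Section~\ref{sec-cont} we show that
$T(H_\epsilon+P-z)^{-1}T^*$ extends holomorphically in $(z,\epsilon)$
to a neighbourhood of $(\nu,0)$. The only Green function needed is that
of the free particle on the line.
\medskip\\
$\bullet$ \emph{Resonances.} In Section~\ref{sec-res} we take~$P$ away
again. This gives a scalar equation for the pole, whose solution is
$$
  z(\epsilon)=\nu+\epsilon\beta+\epsilon^2(\Gamma_r+i\Gamma_i)
  +\OO(\epsilon^3)
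$$
with the coefficients found in~\cite{KK} (Theorem~\ref{thm-main}).
\medskip

The theorem of~\cite{KK} presupposes that~$\nu$ is simple, because its
formula for~$\Gamma_r$ has a denominator $\nu_j-\nu$ for every other
eigenvector. We make the same assumption until Section~\ref{sec-mult},
where multiple eigenvalues are treated as a supplement.

Finally, we fix some notation. We write $L^2$ and $W^{\pm1,2}$ for the
spaces over~$\R^2$. The symbol $(\cdot,\cdot)$ denotes inner products,
antilinear in the first entry, as well as the duality between $W^{1,2}$
and $W^{-1,2}$. Adjoints of operators defined on $W^{1,2}$ take values
in $W^{-1,2}$. The open upper half-plane is~$\C_+$, and $C_0(\R^2)$
consists of the continuous functions of compact support.

\section{The Hamiltonian and its factorization}\label{sec-ham}

\subsection{The quadratic form}

The operator~$H_\epsilon$ is associated with the form
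$$
  \int_{\R^2}|\nabla\psi|^2+\int_\Sigma V\,|\psi|^2\,,
  \qquad\psi\in W^{1,2}\,,
$$
which is closed and bounded from below because of the trace inequality
$\int_{\Sigma_\pm}|\psi|^2\le2\|\psi\|\,\|\partial_2\psi\|$. As maps
from $W^{1,2}$ to $W^{-1,2}$, we have
$$
  H_\epsilon=H_0+\epsilon\V\,,\qquad\mbox{where}\qquad
  (\phi,\V\psi):=\int_{\Sigma_+}V_p\,\overline{\phi}\,\psi\,.
$$

Recall that if a self-adjoint operator~$A$ has form domain $W^{1,2}$
and $A+c\ge1$, then $(A+c)^{-1/2}$ is an isomorphism from $W^{-1,2}$
onto~$L^2$ and from~$L^2$ onto $W^{1,2}$. Hence the resolvent of~$A$,
and its spectral projections on bounded sets, map $W^{-1,2}$ boundedly
to $W^{1,2}$. Resolvent identities are understood in this sense.

\subsection{The transverse operator}

Let~$K$ be the Hamiltonian with $V\equiv-\alpha$. Then
$K=-\partial_1^2\otimes1+1\otimes h$, where~$h$ describes two point
interactions of strength~$-\alpha$ at $\pm a$. By
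\cite[Chap.~II.2, Thm.~2.1.3]{AGHH}, the spectrum of~$h$ consists of
$[0,\infty)$ and one or two simple negative eigenvalues. We denote the
lowest one by~$\xi_0$ and its real normalized eigenfunction
by~$\phi_0$, and we set $\mu_0:=\inf(\sigma(h)\setminus\{\xi_0\})$.

Let $Jv:=v\otimes\phi_0$ for $v\in L^2(\R)$. The projection $JJ^*$
commutes with~$K$. On its range~$K$ acts as $-\partial_1^2+\xi_0$, and
on its kernel $K\ge\mu_0$.

\subsection{The shifted Hamiltonian}

Fix a simple eigenvalue $\nu\in(\xi_0,\mu_0)$ of~$H_0$ with normalized
eigenfunction~$\omega$, and let $P:=\omega\,(\omega,\cdot)$. The
operator $H_0+P$ multiplies~$\omega$ by $\nu+1$ and agrees with~$H_0$
on~$\omega^\perp$. Therefore
\begin{equation}\label{no-ev}
  \nu\ \mbox{is not an eigenvalue of}\ H_0+P\,.
\end{equation}

Using the weights $w(x):=\e^{-C|x|/2}$ on~$\R^2$ and
$w_1(t):=\e^{-C|t|/2}$ on~$\R$, we define
$$
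  T:W^{1,2}\to\K:=L^2\oplus L^2(\Sigma)\oplus\C\,,\qquad
  T\psi:=\big(w\psi,\ w\psi|_\Sigma,\ (\omega,\psi)\big)\,.
$$
The three components account for the cut-off functions, the potential
and~$P$, respectively. We have
\begin{equation}\label{factor}
  H_\epsilon+P=K+T^*U_\epsilon T\,,\qquad
  U_\epsilon:=0\oplus w^{-2}(V+\alpha)\oplus1\,.
\end{equation}
The operator~$U_\epsilon$ is affine in~$\epsilon$, and it is bounded
by~\eqref{decay}.

\begin{lemma}\label{lem-T}
The operator~$T$ is compact, and there is a bounded operator
$B:L^2(\R)\to\K$ such that $TJv=B(w_1v)$ for all $v\in W^{1,2}(\R)$.
\end{lemma}
\begin{proof}
By Rellich's theorem and its version for traces, restriction to a disc
or to a segment is compact from $W^{1,2}$ to the corresponding
$L^2$-space. Since~$w$ vanishes at infinity, $T$~is a norm limit of
compact operators.

The second claim amounts to
$\|TJv\|\le\mathrm{const}\,\|w_1v\|$. This is evident for the first two
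components. The third equals $(u,v)$ with $u:=J^*\omega\in L^2(\R)$, so
it suffices to show that $u/w_1\in L^2(\R)$. Testing
$H_0\omega=\nu\omega$ against~$Jv$ gives
$$
  u''+k^2u=s\,,\qquad k:=\sqrt{\nu-\xi_0}\,,\qquad
  s:=V_0\sum_\pm\phi_0(\pm a)\,\omega(\cdot,\pm a)\,,
$$
where $\e^{C|\cdot|}s\in L^2(\R)$. The particular solution
$k^{-1}\int_t^\infty\sin(k(y-t))\,s(y)\,\D y$ is $\OO(\e^{-Ct})$ as
$t\to+\infty$, by the Schwarz inequality. It equals~$u$, because no
non-zero combination of $\e^{\pm ikt}$ lies in $L^2(0,\infty)$. The
same reasoning applies at~$-\infty$, whence $u=\OO(\e^{-C|t|})$.
\end{proof}

The eigenfunctions constructed in~\cite{KK} from the mirror symmetry
are odd in~$x_2$, and for them one simply has $u=0$.

\section{The second sheet continuation}\label{sec-cont}

\subsection{The translation invariant system}

\begin{lemma}\label{lem-F}
The function $F(z):=T(K-z)^{-1}T^*$, $z\in\C_+$, extends
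holomorphically to a disc centred at~$\nu$, and its values are compact
operators.
\end{lemma}
\begin{proof}
Let $\tau:=\sqrt{z-\xi_0}$ (principal branch). Decomposing~$K$ with
respect to $JJ^*$ and using Lemma~\ref{lem-T}, we get
$$
  F(z)=B\,w_1(-\partial_1^2-\tau^2)^{-1}w_1\,B^*
  +T(K-z)^{-1}(1-JJ^*)\,T^*\,.
$$
The last term is holomorphic for $z\notin[\mu_0,\infty)$ by the
spectral theorem, and it is compact because~$T$ is. The operator
between~$B$ and~$B^*$ has the kernel
$$
  \frac{i}{2\tau}\,\e^{-C|t|/2}\,\e^{i\tau|t-y|}\,\e^{-C|y|/2}\,.
$$
This is a holomorphic $L^2(\R^2)$-valued function of~$\tau$ for
$\tau\neq0$ and $\Im\tau>-C/2$. Both conditions hold for~$z$
near~$\nu$, so the first term extends as a Hilbert--Schmidt operator.
\end{proof}

\subsection{The shifted system}

For $z\in\C_+$ and $\epsilon\in\R$, we set
$$
  \tilde R_\epsilon(z):=(H_\epsilon+P-z)^{-1}\,,\qquad
  G(z,\epsilon):=T\tilde R_\epsilon(z)T^*\,.
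$$
The next lemma is the central step of the proof.

\begin{lemma}\label{lem-G}
The function~$G$ extends holomorphically in $(z,\epsilon)$ to a bidisc
in~$\C^2$ centred at $(\nu,0)$.
\end{lemma}
\begin{proof}
By~\eqref{factor} and the resolvent identity,
$F-G=FU_\epsilon G=GU_\epsilon F$. Consequently,
\begin{equation}\label{BS}
  (1+FU_\epsilon)\,G=F\,,\qquad
  (1-GU_\epsilon)(1+FU_\epsilon)=1\,.
\end{equation}
It is enough to prove that $1+F(\nu)U_0$ is injective. It is then
invertible by the Fredholm alternative, and
$(1+F(z)U_\epsilon)^{-1}F(z)$ is the required extension.

Suppose that $(1+F(\nu)U_0)\varphi=0$. For $\eta\in(0,1]$, the second
identity in~\eqref{BS} gives
\begin{equation}\label{key}
  \varphi=\eta\,\big[1-G(\nu+i\eta,0)U_0\big]\
  \frac{F(\nu+i\eta)-F(\nu)}{\eta}\,U_0\varphi\,.
\end{equation}
The difference quotient converges as $\eta\to0$, by Lemma~\ref{lem-F}.
To treat the factor in front of it, put $A:=H_0+P$, choose~$c$ with
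$A+c\ge1$, and let~$S$ be the bounded operator $T(A+c)^{-1/2}$. Then
$$
  \eta\,G(\nu+i\eta,0)=S\,\chi_\eta(A)\,S^*\,,\qquad
  \chi_\eta(\lambda):=\frac{\eta\,(\lambda+c)}{\lambda-\nu-i\eta}\,.
$$
The functions~$\chi_\eta$ are uniformly bounded on~$\R$ and tend to
zero at every $\lambda\ne\nu$. By~\eqref{no-ev} and the spectral
theorem, $\chi_\eta(A)$ is uniformly bounded and tends to zero
strongly. Letting $\eta\to0$ in~\eqref{key}, we obtain $\varphi=0$.
\end{proof}

\section{Resonances and the Fermi golden rule}\label{sec-res}

\subsection{Simple eigenvalues}

Let $R_\epsilon(z):=(H_\epsilon-z)^{-1}$. As in~\cite{KK}, the second
sheet continuation of the resolvent means the continuation from~$\C_+$,
across $(\xi_0,\mu_0)$, of the operators $fR_\epsilon(z)g$ on~$L^2$
with $f,g\in C_0(\R^2)$. A point is a \emph{pole} if it is a pole for
some choice of~$f$ and~$g$.

Let~$E$ be the spectral measure of~$H_0$. We define a positive
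measure~$\rho$ by
$$
  \rho(I):=\big(\V\omega,E(I\setminus\{\nu\})\,\V\omega\big)
$$
for bounded Borel sets $I\subset\R$. Since $\V\omega\in W^{-1,2}$, we
have $\int(1+|\lambda|)^{-1}\D\rho(\lambda)<\infty$. Let~$\rho_c$ be
the continuous part of~$\rho$. The atomic part is
$\sum_j|(\omega,\V\omega_j)|^2\,\delta_{\nu_j}$, where the~$\omega_j$
run through orthonormal bases of the eigenspaces of~$H_0$ with
eigenvalues $\nu_j\ne\nu$.

\begin{theorem}[Resonances, {\cite[Thm.~6.5]{KK}}]\label{thm-main}
Assume~\eqref{decay}. Let $\nu\in(\xi_0,\mu_0)$ be a simple eigenvalue
of~$H_0$ with normalized eigenfunction~$\omega$. Then~$\rho_c$ has a
real-analytic density~$\rho_c'$ near~$\nu$. Moreover, there is a
disc~$D$ centred at~$\nu$ such that, for all sufficiently small
real~$\epsilon$, the resolvent of~$H_\epsilon$ continues
meromorphically to~$D$ and has exactly one pole $z(\epsilon)$ there.
The pole is simple, depends analytically on~$\epsilon$, and satisfies
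$\Im z(\epsilon)\le0$ and
\begin{equation}\label{expansion}
  z(\epsilon)=\nu+\epsilon\beta+\epsilon^2(\Gamma_r+i\Gamma_i)
  +\OO(\epsilon^3)\qquad\mbox{as}\quad\epsilon\to0\,,
\end{equation}
where $\beta:=\int_{\Sigma_+}V_p\,|\omega|^2$ and, with $\mathcal{P}$
denoting the principal value,
$$
  \Gamma_r:=-\sum_j\frac{|(\omega,\V\omega_j)|^2}{\nu_j-\nu}
  -\mathcal{P}\!\!\int\frac{\D\rho_c(\lambda)}{\lambda-\nu}\,,
  \qquad
  \Gamma_i:=-\pi\rho_c'(\nu)\,.
$$
\end{theorem}
\begin{proof}
\emph{Step 1. Existence of the pole.} Put
$q(z,\epsilon):=(\omega,\tilde R_\epsilon(z)\omega)$. For $z\in\C_+$
and real~$\epsilon$, the identity
$R_\epsilon=\tilde R_\epsilon+\tilde R_\epsilon PR_\epsilon$ implies
$(1-q)PR_\epsilon=P\tilde R_\epsilon\neq0$. Hence $q\ne1$ there, and
\begin{equation}\label{rank-one}
  fR_\epsilon g=f\tilde R_\epsilon g
  +(f\tilde R_\epsilon P)\,(1-q)^{-1}\,(P\tilde R_\epsilon g)\,.
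\end{equation}
Since $f/w$ and $g/w$ are bounded, each of $f\tilde R_\epsilon g$,
$f\tilde R_\epsilon P$, $P\tilde R_\epsilon g$ and~$q$ is a matrix
entry of~$G$ multiplied by fixed bounded operators. By
Lemma~\ref{lem-G}, they are all holomorphic in a bidisc about $(\nu,0)$
which does not depend on~$f$ and~$g$.

With $b:=1+\nu-z$, we have $\tilde R_0P=P\tilde R_0=P/b$. Thus
$q(z,0)=1/b$, and the function
$$
  d(z,\epsilon):=q(z,\epsilon)^{-1}-1
$$
is holomorphic near $(\nu,0)$, with $d(z,0)=\nu-z$. By the implicit
function theorem, $d(\cdot,\epsilon)$ has exactly one zero
$z(\epsilon)$ in a small disc~$D$ for small~$\epsilon$. This zero is
simple and analytic in~$\epsilon$, and it lies outside~$\C_+$ for
real~$\epsilon$.

As $1-q=qd$, formula~\eqref{rank-one} continues the resolvent to~$D$
with at most a simple pole at $z(\epsilon)$. The numerator
$(f\tilde R_\epsilon P)(P\tilde R_\epsilon g)$ equals $fPg$ at
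$(\nu,0)$. If we fix $f,g$ with $fPg\neq0$, it stays non-zero nearby,
so the pole is indeed present.

\smallskip\noindent
\emph{Step 2. Position of the pole.} Fix $z\in D\cap\C_+$. By the
spectral theorem,
$$
  (\V\omega,\tilde R_0(z)\V\omega)=\frac{\beta^2}{b}+\gamma(z)\,,
  \qquad
  \gamma(z):=\int\frac{\D\rho(\lambda)}{\lambda-z}\,.
$$
The Neumann series
$\tilde R_\epsilon=\sum_{l\ge0}\tilde R_0(-\epsilon\V\tilde R_0)^l$
therefore gives
$$
  q=\frac1b-\epsilon\,\frac{\beta}{b^2}
  +\frac{\epsilon^2}{b^2}\Big(\frac{\beta^2}{b}+\gamma(z)\Big)
  +\OO(\epsilon^3)\,.
$$
Taking the reciprocal, we find
\begin{equation}\label{d}
  d(z,\epsilon)=\nu-z+\epsilon\beta-\epsilon^2\gamma(z)
  +\OO(\epsilon^3)\,.
\end{equation}
But~$d$ is jointly holomorphic, so its Taylor coefficients
in~$\epsilon$ are holomorphic in the whole of~$D$. It follows
that~$\gamma$ extends holomorphically to~$D$, and that~\eqref{d} holds
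uniformly for~$z$ near~$\nu$. Inserting
$z=z(\epsilon)=\nu+\OO(\epsilon)$, we arrive at
$$
  z(\epsilon)=\nu+\epsilon\beta-\epsilon^2\gamma(\nu)
  +\OO(\epsilon^3)\,.
$$

\smallskip\noindent
\emph{Step 3. The value of $\gamma(\nu)$.} By the Stieltjes inversion
formula, $\rho$~is the vague limit of
$\pi^{-1}\Im\gamma(\lambda+i\eta)\,\D\lambda$ as $\eta\to0^+$. On
$D\cap\R$ it therefore has the real-analytic density
$\pi^{-1}\Im\gamma$; in particular, it coincides with~$\rho_c$ there.
The Sokhotski--Plemelj formula now yields
$$
  \gamma(\nu)=\mathcal{P}\!\!\int\frac{\D\rho(\lambda)}{\lambda-\nu}
  +i\pi\rho_c'(\nu)=-(\Gamma_r+i\Gamma_i)\,.
$$
The sum in~$\Gamma_r$ converges absolutely, because~$\rho$ has no atoms
in~$D$ and $(1+|\lambda|)^{-1}$ is $\rho$-integrable.
\end{proof}

The width of the resonance is thus
$-2\,\Im z(\epsilon)=2\pi\rho_c'(\nu)\,\epsilon^2+\OO(\epsilon^3)$,
which is the Fermi golden rule. If $\rho_c'(\nu)>0$, the pole lies
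strictly below the real axis for small $\epsilon\ne0$.

\begin{remark}[The kernel condition]
In~\cite{KK}, poles are detected by a non-trivial kernel of the
continuation of $\Gamma(z):=1+XR_0(z)Y^*$, where
$X\psi:=|\epsilon V_p|^{1/2}\psi|_{\Sigma_+}$ and
$Y:=\sgn(\epsilon V_p)X$. Both~$X$ and~$Y$ are bounded operators
composed with~$T$. Hence~\eqref{rank-one}, with $X,Y^*$ in place of
$f,g$, shows that $\Gamma-1$ is holomorphic and compact in
$D\setminus\{\nu\}$. If $z(\epsilon)\neq\nu$, then
$\Gamma(z(\epsilon))$ does have a non-trivial kernel. Otherwise it
would be invertible, and $R_\epsilon=R_0-R_0Y^*\Gamma^{-1}XR_0$ would
have no pole at $z(\epsilon)$.
\end{remark}

\subsection{Multiple eigenvalues}\label{sec-mult}

The following supplement is not needed for the theorem of~\cite{KK}.

\begin{proposition}
Assume~\eqref{decay}. Let $\nu\in(\xi_0,\mu_0)$ be any eigenvalue
of~$H_0$. Then its eigenprojection~$P$ has finite rank~$n$. Let~$\beta$
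be an eigenvalue of multiplicity~$m$ of $L:=P\V P$ on $\Ran P$. Then
there is a normalized $\omega\in\Ker(L-\beta)$ such that the continued
resolvent of~$H_\epsilon$ has a pole satisfying~\eqref{expansion} with
the remainder $\OO(|\epsilon|^{2+1/m})$. In particular,
\eqref{expansion} holds unchanged if $m=1$.
\end{proposition}
\begin{proof}
First omit the third components of~$T$ and~$U_0$, so that
$H_0=K+T^*U_0T$; Lemma~\ref{lem-F} remains valid. For $\psi\in\Ran P$
and $z=\nu+i\eta$, we have
$$
  (1+F(z)U_0)\,T\psi=-i\eta\,T(K-z)^{-1}\psi\,.
$$
The right hand side tends to zero with~$\eta$, since~$\nu$ is not an
eigenvalue of~$K$. Thus the injective map~$T$ sends $\Ran P$ into the
finite-dimensional space $\Ker(1+F(\nu)U_0)$, and $n<\infty$.

Now take $P\psi\in\Ran P$ as the third component of~$T\psi$. The three
lemmas hold with the same proofs. So do~\eqref{rank-one} and~\eqref{d},
with the matrices $q:=P\tilde R_\epsilon P$ and $d:=q^{-1}-1$:
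$$
  d=\nu-z+\epsilon L-\epsilon^2M(z)+\OO(\epsilon^3)\,.
$$
Here~$M$ is the holomorphic extension of $P\V(1-P)R_0(z)\V P$. Choose a
real $f=g$ such that $fP$ is injective on $\Ran P$. Near $(\nu,0)$, the
factors $f\tilde R_\epsilon P$ and $P\tilde R_\epsilon f$ then have
holomorphic left and right inverses, respectively. Hence the poles are
exactly the zeros of $\det d(\cdot,\epsilon)$.

Let~$Q$ be the orthogonal projection onto $\Ker(L-\beta)$. Substituting
$z=\nu+\epsilon\beta+\epsilon^2\zeta$ gives
$d=\epsilon(L-\beta)-\epsilon^2(\zeta+M(\nu))+\OO(\epsilon^3)$. In an
eigenbasis of~$L$, divide the~$m$ rows belonging to $\Ran Q$
by~$\epsilon^2$ and the others by~$\epsilon$. The resulting matrix is
block triangular at $\epsilon=0$, so that
$$
  \epsilon^{-n-m}\det d
  =c_0\,\det\nolimits_{\Ran Q}\big(\zeta+QM(\nu)Q\big)+\OO(\epsilon)\,,
  \qquad c_0\neq0\,,
$$
locally uniformly in~$\zeta$. Let $\omega\in\Ran Q$ be a normalized
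eigenvector of $QM(\nu)Q$. By Rouch\'e's theorem, there is a zero
$\zeta=-(\omega,M(\nu)\omega)+\OO(|\epsilon|^{1/m})$. Finally,
$(\omega,M(z)\omega)$ is the function $\gamma(z)$ associated with
this~$\omega$, and Step~3 above applies to it.
\end{proof}

\begin{remark}[The essential spectrum]
Suppose only that $V+\alpha$ is bounded and vanishes at infinity. As in
Lemma~\ref{lem-T}, the map $\psi\mapsto|V+\alpha|^{1/2}\psi|_\Sigma$ is
compact on $W^{1,2}$. The resolvent then differs from that of~$K$ by a
compact operator, and Weyl's theorem shows that the essential spectrum
is $[\xi_0,\infty)$. This standard argument (compare~\cite{BEKS})
recovers \cite[Thm.~3.1]{KK} as well.
\end{remark}

\begin{remark}[Relation to earlier methods]\label{rem-credit}
The theorem, and the separation of the lowest transverse mode in
Lemma~\ref{lem-F}, come from~\cite{KK}. Factorized resolvent identities
such as~\eqref{BS} are classical~\cite{Ka} and were applied to
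resonances by Howland~\cite{H74}. The function~$d$ is essentially the
Livsic matrix of~\cite{H75}.

The closest antecedent of our argument is the paper of Agmon, Herbst
and Maad Sasane~\cite{AHM}, which builds on~\cite{AHS}. They use $H+P$,
formula~\eqref{rank-one} and the equation $q=1$ to study the
persistence of real eigenvalues under bounded perturbations. A
difference quotient argument like~\eqref{key} appears in
\cite[Prop.~4]{AHM} for the finite matrix~$q$. In their abstract
theory, the boundary regularity of the resolvent of $H+P$ is a
hypothesis, which is checked in examples by Mourre's method. Here the
difference quotient argument is applied to $1+F(\nu)U_0$ instead, and
it proves that regularity, in holomorphic form, directly
from~\eqref{no-ev}. No result of the papers named in this remark is
used in our proofs.
\end{remark}

\end{document}
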